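\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\n{\mathfrak n}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[H\"older continuity and Dyson singularities]{H\"older continuity and Dyson singularities of the IDS for matrix-valued Anderson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Anderson models on $L^2(\R)\otimes\C^N$ with an arbitrary bounded i.i.d.\ potential, and make no assumption on the group generated by the transfer matrices. We prove that the Integrated Density of States is locally H\"older continuous outside a discrete set of energies, which we characterize. At each energy of this set it has a singularity of exact order $1/\log^2$. We also prove that $1/\log^2$ is a modulus of continuity on every compact interval. In the last section we show that such singularities occur, and that the Anderson--Bernoulli model on two coupled strings has none.
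\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the regularity of the Integrated Density of States (IDS) of the operators
\begin{equation}\label{model}
H(\omega)=-\frac{d^2}{dx^2}\otimes I_N+\sum_{n\in\Z}V^{(n)}_\omega(x-n)
\end{equation}
on $L^2(\R)\otimes\C^N$, $N\ge1$. The $V^{(n)}_\omega$ are i.i.d.\ random functions, supported in $[0,1]$, with values in the real symmetric matrices, and bounded uniformly in $x$ and $\omega$. Nothing else is assumed. We write $\cN(E)$ for the IDS.

Let $G_{\mu_E}\subset\mathrm{Sp}_N(\R)$ be the closed group generated by the transfer matrices at energy $E$. Boumaza \cite{B08} proved that $\cN$ is H\"older continuous on a compact interval if, on a neighbourhood of it, $G_{\mu_E}$ is $p$-contracting and $L_p$-strongly irreducible for all $p\le N$. We replace this hypothesis by a necessary and sufficient one, and we describe what happens when it fails.

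Let $q(E)$ be the number of strictly positive Lyapunov exponents. Let $q^*(E)$ be the largest number of eigenvalues of modulus $>1$, counted with multiplicity, of an element of the Zariski closure of $G_{\mu_E}$ in $\mathrm{Sp}_N(\R)$. We call
\[
\cD=\{E\in\R:\ q(E)<q^*(E)\}
\]
the set of \emph{Dyson energies}. Our main result, Theorem \ref{main} in Section \ref{sids}, says that $\cD$ is discrete, that $\cN$ is locally H\"older continuous on $\R\setminus\cD$, and that
\[
\cN(E_0+\eps)-\cN(E_0-\eps)\asymp\frac1{\log^2(1/\eps)}\qquad(E_0\in\cD,\ \eps\to0).
\]
It also gives $|\cN(E)-\cN(E')|\le C/\log^2(1/|E-E'|)$ on every compact interval. The hypothesis of \cite{B08} implies $q(E)=N$, hence $E\notin\cD$. But $\R\setminus\cD$ may also contain energies where the transfer matrices are reducible or where exponents vanish, and the H\"older estimate is uniform across them.

In Section \ref{sex} we give a scalar Bernoulli model with $\cD\ne\emptyset$, so the modulus $1/\log^2$ is optimal. We also treat the operator
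\begin{equation}\label{hab}
H_{AB}(\omega)=-\frac{d^2}{dx^2}\otimes I_2+\sum_{n\in\Z}\begin{pmatrix}\omega_1^{(n)}&1\\1&\omega_2^{(n)}\end{pmatrix}\chi_{[0,1]}(x-n),
\end{equation}
where the $\omega_i^{(n)}$ are bounded and i.i.d., and the support of their law contains $0$ and $1$. In \cite{B08} its IDS is shown to be locally H\"older continuous for $E>2$ outside a discrete set. We obtain this on the whole real line.

H\"older continuity for singular distributions goes back to Le Page \cite{LP}. See \cite{KLS} for discrete strips, and \cite{DSS} for scalar continuous alloy models away from a discrete set of critical energies. For matrix-valued continuous models, the hypothesis of \cite{B08} has been checked for further classes of potentials in \cite{B09,B13}; see the survey \cite{B23}. Without such a hypothesis, the general estimate is the modulus $1/\log$ given by the argument of Craig and Simon \cite{CS}. The singularity $1/\log^2$ was found by Dyson \cite{Dy} and established for random hopping models by Kotowski and Vir\'ag \cite{KV}. Lower bounds of this type are known for the random displacement model \cite{BLS} and for a Markov potential \cite{DKS}.

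For general random matrices, the exponents are continuous by \cite{AEV}. In size two there are pointwise moduli \cite{TV} and, when the exponents are distinct, a uniform weak H\"older modulus \cite{DK}. In any size, Barrientos \cite{Ba} recently proved pointwise H\"older continuity of a simple top exponent, and Liu and Viana \cite{LV} proved pointwise log-H\"older continuity at semisimple laws with a one-point spectrum. For the energy dependence in \eqref{model}, our estimates are locally uniform and need neither a gap nor semisimplicity.

Section \ref{sth} reduces the problem to upper bounds on the sum of the positive exponents at complex energies. Section \ref{sly} splits the transfer matrices into strongly irreducible analytic families, which may degenerate at the reference energy, and proves a logarithmic bound for them. Section \ref{sst} proves that, away from $\cD$, their stationary measures have a H\"older exponent which survives the degeneration. We borrow Furstenberg's argument on subspaces of maximal mass, the lattice idea of Ribet's lemma \cite{Ri}, and the commutator argument from the Frobenius--Bieberbach proof of Jordan's theorem. Some steps use compactness, so we obtain no value for the H\"older exponent.

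\section{The IDS and the Thouless formula}\label{sth}

The letters $c,C,K$ denote positive constants which may change from line to line. For i.i.d.\ matrices $B_1,B_2,\dots$ we put $g_{i,j}=B_j\cdots B_{i+1}$ and $g_n=g_{0,n}$, and we write $\lambda=\lim\frac1n\E\log\|g_n\|$ for the top exponent. Singular values are denoted $\sigma_1\ge\sigma_2\ge\cdots$. The exponents of block triangular matrices are those of their diagonal blocks. If $\tau\ge1$ is an integrable stopping time, the successive products of length $\tau$ are i.i.d.\ with exponent $\lambda\E\tau$. In particular
\begin{equation}\label{wald}
\lambda\,\E\tau\le\E\log\|g_\tau\|.
\end{equation}

For $z\in\C$, let $A_n(z)$ be the transfer matrix of $H(\omega)u=zu$ from $n-1$ to $n$. It is symplectic, entire in $z$, and locally bounded uniformly in $\omega$. Let $\gamma_1(z)\ge\dots\ge\gamma_N(z)\ge0$ be the first $N$ exponents, and let $\Gamma=\gamma_1+\dots+\gamma_N$.

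The existence of the IDS is proved in \cite{B08}. Let $\n=d\cN$ and $\n(E,\eps)=\n([E-\eps,E+\eps])$. The Thouless formula (\cite{KS}, \cite[Section 4.2]{B08}) reads
\begin{equation}\label{thouless}
\Gamma(z)=\mathrm{const}+\int_\R\log\Big|\frac{E'-z}{E'-i}\Big|\,d\n(E')
\end{equation}
for $z\notin\R$. Both sides are subharmonic on $\C$ (see \cite{CS}), so it holds for all $z$. Jensen's formula gives, for real $E$,
\begin{equation}\label{jensen}
J(E,\eps):=\int_0^\eps\n(E,s)\frac{ds}s=\frac1{2\pi}\int_0^{2\pi}\Gamma(E+\eps e^{i\theta})\,d\theta-\Gamma(E).
\end{equation}
Consequently, for $\eps<1$,
\begin{equation}\label{upper}
\n(E,\eps^2)\log(1/\eps)\le\sup_{|z-E|=\eps}\Gamma(z)-\Gamma(E).
\end{equation}

The next lemma will give the lower bound at Dyson energies.

\begin{lem}\label{complex}
Let $z$ lie in a bounded set, with $0<|\mathrm{Im}\,z|\le1/2$. For every integrable stopping time $\tau\ge1$, the products $g_n(z)$ of the transfer matrices satisfy
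\[
\E\log\|\wedge^Ng_\tau(z)\|\le\Gamma(z)\,\E\tau+C\log(1/|\mathrm{Im}\,z|),
\]
with $C$ independent of $\tau$ and $z$.
\end{lem}

\begin{proof}
By conjugation, assume $y=\mathrm{Im}\,z>0$. Use the coordinates $v_\pm=(u\pm iu')/\sqrt2$. Along a solution, $\|v_+\|^2-\|v_-\|^2$ has derivative $2y\|u\|^2$, and $\int_0^1\|u\|^2\ge c\|v(0)\|^2$. So every nonempty product $g=\left(\begin{smallmatrix}a&b\\f&e\end{smallmatrix}\right)$ of transfer matrices satisfies
\[
\|v_+\|^2+\|(gv)_-\|^2\le\|(gv)_+\|^2+(1-cy)\|v_-\|^2.
\]
Hence $a$ is invertible, $\|a^{-1}b\|\le1-cy$, $\|fa^{-1}\|\le1$, and the map $((gv)_+,v_-)\mapsto(v_+,(gv)_-)$ is a contraction. This map has the same graph as $g$. Comparing Pl\"ucker coordinates, every minor of $g$ is $\pm\det a$ times a minor of the contraction. Thus $|\det a|\le\|\wedge^Ng\|\le C|\det a|$.

The upper left block of $gg'$ is $a(I+a^{-1}bf'a'^{-1})a'$. Therefore
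\[
\|\wedge^N(gg')\|\ge cy^N\|\wedge^Ng\|\,\|\wedge^Ng'\|.
\]
Apply this to successive blocks of length $\tau$ and take the limit.
\end{proof}

\section{Lyapunov exponents}\label{sly}

\subsection{Two inequalities for random products}

Let $B_n\in\mathrm{GL}_d(\C)$ be i.i.d., with $\|B_n^{\pm1}\|\le e^b$. For a unit vector $v$ put
\[
\Delta(v)=\sup_{n\ge0}\frac{\|g_n\|}{\|g_nv\|}.
\]

\begin{lem}\label{distortion}
Let $\nu$ be a probability measure on lines of covectors, stationary under $\ell\mapsto\ell B_1$. Suppose that $y>0$, $0<\eta\le1/4$, and
\[
\nu\{|\ell(v)|\le e^{-y}\|\ell\|\|v\|\}\le\eta\quad\text{for all }v\ne0.
\]
Then $\E\Delta(v)^\alpha\le C_d\,\eta^{-1/2}$ for all unit $v$, where $\alpha=\min\big(1,\frac{\log(1/(2\eta))}{4(y+b)}\big)$.
\end{lem}

\begin{proof}
Put $\Phi(v,w)=\nu\{|\ell(w)|>e^y|\ell(v)|\}$. By stationarity, $\Phi(g_nv,g_nw)$ is a martingale. We have $\Phi(v,w)\le\eta$ if $\|w\|=\|v\|$, and $\Phi(v,w)\ge1-\eta$ if $\|w\|>e^{2y}\|v\|$. For unit $v,w$, Doob's inequality gives
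\begin{equation}\label{doob}
\P\Big(\sup_n\frac{\|g_nw\|}{\|g_nv\|}>e^{2y}\Big)\le2\eta.
\end{equation}
The bound $e^b$ has not been used so far. When the ratio first exceeds $e^{2y}$, it is at most $e^{2y+2b}$. By the Markov property, it exceeds $e^{2k(y+b)}$ with probability at most $(2\eta)^k$. Let $w$ run through an orthonormal basis and sum over $k$, using $e^{2\alpha(y+b)}\le(2\eta)^{-1/2}$.
\end{proof}

\begin{lem}\label{perturb}
Let $(B_n,B_n')$ be i.i.d.\ pairs of such matrices, and let $\tau\ge1$ be a bounded stopping time. Suppose that $\|g'_\tau-g_\tau\|\le\eps\|g_\tau\|$ almost surely, and that $\E\Delta(v)^\alpha\le M$ for all unit $v$, where $0<\alpha\le1$ and $\Delta$ refers to $(B_n)$. Then
\[
\lambda'\le\lambda+\frac{M^2\eps^\alpha}{\alpha\,\E\tau}.
\]
\end{lem}

\begin{proof}
Let $P,P'$ be the products of $n$ successive blocks of length $\tau$. Expand $P'$ in the differences of the blocks. Consider the term with differences at $k$ given positions. These positions and the gaps between them cut $P$ into at most $2k+1$ pieces. The norm of the term is at most $\eps^k$ times the product of the norms of the pieces.

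For a fixed unit $v$, $\|Pv\|$ is the product of the factors by which the pieces expand the successive images of $v$. The norm of a piece, divided by its factor, has conditional $\alpha$-th moment at most $M$ given the earlier pieces. Since $\alpha\le1$,
\[
\E\Big(\frac{\|P'\|}{\|Pv\|}\Big)^\alpha\le\sum_k\binom nk\eps^{k\alpha}M^{2k+1}\le Me^{nM^2\eps^\alpha}.
\]
Apply Jensen's inequality, divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The transfer matrices at a fixed energy}\label{fixed}

Fix $E_0\in\R$. Choose a composition series of $\R^{2N}$ under $G_{\mu_{E_0}}$. Let $\bar A_n$ be the block diagonal part of $A_n(E_0)$, and let $\bar g_n=\bar A_n\cdots\bar A_1$. The Zariski closure $G$ of the group generated by the support of $\bar A_1$ is a real reductive group. Let $G^\circ$ be its Zariski identity component and $\mathfrak g$ its Lie algebra.

By \cite{Mo}, we may choose the Euclidean structure so that $G$ is stable under transposition. Every $g\in G$ is then $k\exp X$, with $k\in G$ orthogonal and $X\in\mathfrak g$ symmetric. Fix a Cartan subspace $\mathfrak a$ and a closed Weyl chamber $\mathfrak a^+$. The Cartan projection $\kappa(g)\in\mathfrak a^+$ is conjugate to $X$ by an orthogonal element of $G^\circ$. Let $\chi_1,\dots,\chi_{2N}$ be the weights of $\mathfrak a$ on $\R^{2N}$. This list is symmetric under $\chi\mapsto-\chi$, and the singular values of $g$ are the $e^{\chi_i(\kappa(g))}$.

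Let $\tau_1<\tau_2<\cdots$ be the return times of $\bar g_n$ to $G^\circ$. Then $\bar g_{\tau_k}$ is a Zariski dense random walk on $G^\circ$ with a finite exponential moment. We use two theorems on such walks, namely the law of large numbers and the central limit theorem of \cite{BQ}:
\begin{enumerate}[\rm(a)]
\item $\kappa(\bar g_{\tau_k})/k$ converges almost surely and in $L^1$ to a point $\xi$ in the interior of $\mathfrak a^+$;
\item $(\kappa(\bar g_{\tau_k})-k\xi)/\sqrt k$ converges in law to a centred Gaussian whose support contains $\mathfrak a\cap[\mathfrak g,\mathfrak g]$.
\end{enumerate}
The Lyapunov exponents at $E_0$ are the numbers $\chi_i(\xi)/\E\tau_1$. We put
\[
\chi^+=\sum_{i:\ \chi_i(\xi)>0}\chi_i.
\]

\begin{lem}\label{dyson}
We have $E_0\in\cD$ if and only if some nonzero weight $\chi_i$ vanishes at $\xi$. In that case, for large $k$,
\[
\E\log\|\wedge^Ng_{\tau_k}(E_0)\|\ge\Gamma(E_0)\,\E\tau_k+c\sqrt k.
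\]
\end{lem}

\begin{proof}
The Zariski closure of $G_{\mu_{E_0}}$ maps onto a subgroup of finite index of $G$, and this map preserves eigenvalues. The moduli of the eigenvalues of an element of $G^\circ$ are the $e^{\chi_i(X)}$ for some $X\in\mathfrak a$, and every $X$ occurs. Taking powers, we see that $2q^*(E_0)$ is the number of nonzero weights. Since $2q(E_0)$ is the number of weights which do not vanish at $\xi$, the first claim follows.

Let $\chi\ne0$ be a weight with $\chi(\xi)=0$. We claim that $\chi(\kappa(\bar g_{\tau_k}))/\sqrt k$ has a nondegenerate Gaussian limit. This follows from (b), unless $\chi$ vanishes on $\mathfrak a\cap[\mathfrak g,\mathfrak g]$. In that case $\chi(\kappa(g))=\frac1{\dim Y}\log|\det g|_Y|$ on $G^\circ$, where $Y$ is a $G^\circ$-irreducible subspace having the weight $\chi$. We then have a sum of centred i.i.d.\ variables. They are not identically zero, by Zariski density and because $\chi\neq0$. This proves the claim.

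Among the weights of $\wedge^{q(E_0)}\C^{2N}$, only $\chi^+$ is maximal at $\xi$. So $\chi^+$ is a highest weight, and $e^{\chi^+(\kappa(g))}$ is the norm of $g$ in a representation of $G^\circ$. By subadditivity,
\[
\E\chi^+(\kappa(\bar g_{\tau_k}))\ge k\chi^+(\xi)=\Gamma(E_0)\E\tau_k.
\]
Finally, $\wedge^N\bar g$ is the block diagonal part of $\wedge^Ng$, so
\[
\log\|\wedge^Ng\|+C\ge\sum_i\max(\chi_i(\kappa(\bar g)),0)\ge\chi^+(\kappa(\bar g))+\max(\chi(\kappa(\bar g)),0).
\]
By the claim, the last term has expectation at least $c\sqrt k$.
\end{proof}

Let $\cV$ be a $G$-invariant subspace of some $\wedge^k\C^{2N}$. In the next lemma, $g_n$ denotes the action of $\bar g_n$ on $\cV$, and $\lambda$ is its top exponent. The space $\cV$ is an orthogonal sum of $G^\circ$-irreducible subspaces. By the polar decomposition, their images under any $g\in G$ remain orthogonal. An irreducible $W$ with highest weight $\chi_W$ satisfies $\|g|_W\|=e^{\chi_W(\kappa(g))}$. Its exponent is $\lambda_W=\chi_W(\xi)/\E\tau_1$.

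\begin{lem}\label{walk}
Let $W\subset\cV$ be $G^\circ$-irreducible. All its translates under $G$ have the same exponent. Uniformly in unit $v\in W$, $n\ge1$ and $y>0$, we have $\E\log\|g_nv\|=n\lambda_W+O(1)$ and
\begin{gather}
\P\Big(\sup_j\frac{\|g_j|_W\|}{\|g_jv\|}>e^y\Big)\le Ce^{-cy},\label{F1}\\
\P\Big(\max_{j\le n}\big|\log\|g_jv\|-j\lambda_W\big|>y\Big)\le Ce^{-cy^2/n},\label{F2}\\
\P\Big(\max_{i\le j\le n}\big|\log\|g_{i,j}\|-(j-i)\lambda\big|>y\Big)\le Cne^{-cy}+Ce^{-cy^2/n}.\label{F3}
\end{gather}
\end{lem}

\begin{proof}
The orbit of $W$ is finite, and the walk $g_{\tau_k}$ is strongly irreducible on each of its members. By Furstenberg's lemma \cite[Ch.~III]{BL}, its stationary measures on covectors give no mass to hyperplanes. By compactness, \eqref{doob} holds along the times $\tau_k$, with $\eta=1/8$ and some $y$. From any position, the walk returns to $G^\circ$ within a fixed number of steps with probability at least $1/2$. So the supremum of the ratio over all times exceeds a fixed constant with probability at most $1/2$. Iterating as in Lemma \ref{distortion} gives \eqref{F1}.

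Let $a_n(W)=\E\log\|g_n|_W\|$. By \eqref{F1}, it equals $\E\log\|g_nv\|+O(1)$. The time needed for $g_nW$ to reach a given translate $W'$ is integrable, so $a_n(W)=a_n(W')+O(1)$. It follows that $a_{n+m}=a_n+a_m+O(1)$, and so $a_n=n\lambda_W+O(1)$.

The conditional expectation of $\log\|g_nv\|$ given the first $j$ steps is therefore $\log\|g_jv\|+(n-j)\lambda_W+O(1)$. This martingale has bounded increments, and Azuma's maximal inequality gives \eqref{F2}.

The norm of $g_{i,j}$ is the largest of its norms on the spaces $g_iW$, where $W$ runs through the orthogonal summands. So \eqref{F3} follows from \eqref{F2} and from \eqref{F1} applied at each time $i\le n$.
\end{proof}

\subsection{Analytic families}\label{families}

Let $\cO=\C\{t\}$, and let $\cK$ be the algebraically closed field of convergent Puiseux series.

\begin{Def}
A \emph{family} is a random holomorphic map $B$ from a fixed disc around $0$ to $\mathrm{GL}_d(\C)$, with $\|B(t)^{\pm1}\|\le e^b$. Let $\cT\subset\mathrm{GL}_d(\cO)$ be the semigroup generated by the support of its law, and let $\mathbf H$ be the Zariski closure of $\cT$ over $\cK$. The family is \emph{strongly irreducible} if $\mathbf H^\circ$ is irreducible on $\cK^d$. It is \emph{admissible} if, moreover, $B(0)$ is the action of $\bar A_1$ on a space $\cV$ as in Section \ref{fixed}.
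\end{Def}

We write $g_n(t)$ for products of independent copies of $B(t)$, and $\lambda(t)$ for their top exponent. A polynomial identity over $\cK$ which holds almost surely holds on the support, by continuity. So if we discard a null set of words of each length, the remaining products are still Zariski dense in $\mathbf H$, over any extension of $\cK$.

\begin{lem}\label{reduction}
There are an integer $m\ge1$ and finitely many admissible families such that $\Gamma(E_0+t^m)$ is the maximum of their exponents $\lambda(t)$, for all small $t\ne0$. Each of them satisfies $\lambda(0)\le\Gamma(E_0)$.
\end{lem}

\begin{proof}
For $0\le k\le N$, take a composition series over $\cK$ of the family $\wedge^kA_1(E_0+t)$. After replacing $t$ by a power of $t$, all these series are defined over $\cO[1/t]$. Intersect them with the standard lattice and choose adapted $\cO$-bases. The families become block triangular, with diagonal blocks which are families, irreducible over $\cK$. Each block has top exponent at most $\Gamma$.

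Suppose that a block is not strongly irreducible. By Clifford's theorem, its space is a direct sum of at least two translates of an $\mathbf H^\circ$-invariant subspace. This decomposition specializes at every small $t\ne0$. The translates have the same top exponent, because the walk moves irreducibly on their finite orbit. So the top exponent of this block is not simple.

On the other hand, if $k$ is the number of positive exponents at $z$, then $\Gamma(z)$ is a simple top exponent of $\wedge^kA_1(z)$. It is therefore carried by a strongly irreducible block. We keep only these blocks.

For such a block of size $d$, put $B(0)$ in block upper triangular form with irreducible diagonal blocks. Replace $t$ by $t^d$, and conjugate by a diagonal matrix so that block $(i,j)$ is multiplied by $t^{j-i}$. The result is a strongly irreducible family whose value at $0$ is block diagonal. That value is a sum of composition factors of $\wedge^kA_1(E_0)$, hence is isomorphic to a subrepresentation of $\wedge^k\bar A_1$. Finally, choose a common $m$ for all the blocks.
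\end{proof}

From now on $t\ne0$ is small and $L=\log(1/|t|)$. For a subspace $W$ we put
\[
W(\delta)=\{x\neq0:\dist(x,W)\le\delta\|x\|\}.
\]
The distance between subspaces of equal dimension is the norm of the difference of their orthogonal projections. If $W,W'$ have dimension $k$ and distance at least $\theta$, there is a subspace $W''$ of dimension $k-1$ such that
\begin{equation}\label{inter}
\dist(x,W'')\le3\theta^{-1}\max(\dist(x,W),\dist(x,W'))\quad\text{for all }x.
\end{equation}
Indeed, take $W''=W\cap\ker\ell$, where $\ell$ is a unit covector which vanishes on $W'$ and has norm at least $\theta$ on $W$.

\smallskip
\noindent\emph{Asymptotic conventions.} In proofs by contradiction we fix a sequence $t=t_j\to0$ and a nonprincipal ultrafilter. All quantities are then sequences, and relations need only hold for $j$ in a member of the ultrafilter. A nonnegative quantity is
\begin{itemize}
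\item \emph{negligible} if it is at most $|t|^K$ for every $K$;
\item \emph{rare} if it is at most $|t|^c$ for some $c>0$;
\item \emph{short} if it is at most $|t|^{-c}$ for every $c>0$.
\end{itemize}
Thus $\eta$ is not rare exactly when $1/\eta$ is short.

The complex sequences bounded by some $|t|^{-K}$, modulo the negligible ones, form an algebraically closed field $\F$, the field of Robinson's asymptotic numbers. Evaluation at $t_j$, with a compatible choice of roots, embeds $\cK$ in $\F$. A sequence of subspaces of $\C^d$ defines, through orthonormal bases, a subspace of $\F^d$ of the same dimension. Two sequences define the same subspace exactly when their distance is negligible. A sequence of linear maps which is injective over $\F$ has smallest singular value at least $|t|^K$ for some $K$.

\begin{lem}\label{soft}
For a strongly irreducible family there is $K$ such that $\nu(W(|t|^K))\le1/4$ for all small $t\ne0$, all $B(t)$-stationary probabilities $\nu$ on $\P(\C^d)$, and all hyperplanes $W$.
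\end{lem}

\begin{proof}
Put
\[
p_k=\lim_{K\to\infty}\ \limsup_{t\to0}\ \sup_{\nu,\ \dim W=k}\nu(W(|t|^K)).
\]
We have $p_0=0$, and we show that $p_{d-1}=0$. Otherwise let $k<d$ be least with $p_k>0$. Choose $t_j\to0$, $\nu_j$ and $W_j$ with $\nu_j(W_j(\delta_j))\to p_k$, where $\delta_j=|t_j|^j$.

For fixed $n$, consider the random variables $\nu_j\big((g_n(t_j)^{-1}W_j)(e^{2bn}\delta_j)\big)$. They are at most $p_k+o(1)$ by the definition of $p_k$. Their means are at least $p_k-o(1)$ by stationarity. So they converge to $p_k$ in probability. After passing to a subsequence, they converge almost surely, for every $n$.

Let $W\subset\F^d$ be defined by $(W_j)$. For almost every word $g$, a negligible neighbourhood of $g^{-1}W$ has limiting mass $p_k$. For distinct subspaces of $\F^d$, such neighbourhoods overlap in limiting mass zero, by \eqref{inter} and $p_{k-1}=0$. So $g^{-1}W$ takes at most $1/p_k$ values on a Zariski dense subset of $\mathbf H$. Hence $\mathbf H^\circ$ fixes $W$, a contradiction.
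\end{proof}

\subsection{A logarithmic estimate}

We first compare products at nearby parameters. Suppose that $n\le|t|^{-1/10}$, and that real numbers $S_i$ with $|S_{i+1}-S_i|\le b$ satisfy
\begin{equation}\label{reference}
\big|\log\|g_{i,j}(0)\|-(S_j-S_i)\big|\le L/10+2b\qquad(0\le i\le j\le n).
\end{equation}
Then, for the same $i,j$ and for $|s|\le2|t|$,
\begin{equation}\label{close}
\|g_{i,j}(s)-g_{i,j}(0)\|\le|t|^{1/2}\|g_{i,j}(0)\|.
\end{equation}
Indeed, put $Y=e^{2b}|t|^{-1/10}$ and expand in $B(s)-B(0)$. The left side is at most
\[
Y\big((1+C|t|Y)^n-1\big)e^{S_j-S_i}\le Cn|t|Y^3\|g_{i,j}(0)\|.
\]

\begin{prop}\label{logprop}
For an admissible family, small $t\ne0$ and $|t'-t|\le|t|/2$,
\[
\lambda(t)\le\lambda(0)+\frac CL,\qquad\lambda(t')\le\lambda(t)+\frac CL|t'-t|^{c/L}.
\]
\end{prop}

\begin{proof}
Let $\tau$ be the first $n$ such that either $n\ge L^2$, or
\[
\big|\log\|g_{i,j}(0)\|-(j-i)\lambda(0)\big|>L/10\quad\text{for some }i\le j\le n.
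\]
By \eqref{F3}, $\E\tau\ge cL^2$. Up to time $\tau$, \eqref{reference} holds with $S_i=i\lambda(0)$. So \eqref{close} gives $\log\|g_\tau(t)\|\le\tau\lambda(0)+L$. The first inequality follows from \eqref{wald}.

By \eqref{close} and Cauchy's estimate,
\[
\|g_\tau(t')-g_\tau(t)\|\le C\frac{|t'-t|}{|t|}\|g_\tau(t)\|.
\]
Apply Lemma \ref{soft} to the transposed family, and then Lemma \ref{distortion} with $y=KL$ and $\eta=1/4$. We obtain $\E\Delta(v)^{c/L}\le C$ at the parameter $t$. Lemma \ref{perturb} now gives the second inequality, since $|t|^{-c/L}=e^c$.
\end{proof}

\section{Regularity of the stationary measures}\label{sst}

The exponent $c/L$ in Proposition \ref{logprop} tends to zero with $t$. To obtain a fixed exponent, we must improve the bound $1/4$ of Lemma \ref{soft} to a power of $|t|$. Throughout this section, $E_0\notin\cD$ and $B$ is an admissible family with $\lambda(0)=\Gamma(E_0)$.

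\begin{prop}\label{hard}
There are $c,K>0$ such that $\nu(W(|t|^K))\le|t|^c$ for all small $t\ne0$, all $B(t)$-stationary probabilities $\nu$ on $\P(\C^d)$, and all hyperplanes $W$. The same holds for the action on covectors.
\end{prop}

\subsection{Products of polynomial length}

By Lemma \ref{dyson}, $\chi^+$ is the only weight of the exterior algebra which is maximal at $\xi$. Let $r\ge1$ be its multiplicity in $\cV$. Write $\cV=\cV^+\oplus\cV^-$, where $\cV^+$ is the sum of the $G^\circ$-irreducible subspaces with exponent $\lambda(0)$. This decomposition is orthogonal and $G$-invariant, and the exponents on $\cV^-$ are smaller than $\lambda(0)$. Every irreducible $W\subset\cV^+$ has highest weight $\chi^+$. Hence
\begin{equation}\label{conformal}
\|g|_W\|=\sigma_1(g|_{\cV^+})=\sigma_r(g|_{\cV^+})\qquad(g\in G).
\end{equation}
Exactly $r$ exponents of $B(0)$ are equal to $\lambda(0)$.

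Since $G$ is stable under transposition, these facts and Lemma \ref{walk} also hold for the adjoint family $B(\bar t)^*$, which is strongly irreducible. So all the arguments below apply to covectors as well as to vectors.

\begin{lem}\label{poly}
There are $c,K>0$ such that the following holds for small $t\ne0$, with $T=\lfloor|t|^{-c}\rfloor$ and $g_{i,j}=g_{i,j}(t)$.
\begin{enumerate}[\rm(i)]
\item Outside an event of probability $|t|^c$, we have
\[
\|g_{j,l}\|\,\|g_{i,j}\|\le|t|^{-1}\|g_{i,l}\|\qquad(0\le i\le j\le l\le T),
\]
and, whenever $j-i\ge L^2$ and $j\le T$,
\[
\sigma_r(g_{i,j})\ge(1-|t|^c)\|g_{i,j}\|,\qquad\sigma_{r+1}(g_{i,j})\le e^{-cL^2}\|g_{i,j}\|.
\]
Here $\sigma_{d+1}=0$.
\item For $n=\lceil L^2\rceil$ and each unit vector $v$, $\P(\|g_nv\|\le|t|^K\|g_n\|)\le|t|^c$. The same holds for unit covectors.
\item $\lambda(t)\le\lambda(0)+|t|^c$.
\end{enumerate}
\end{lem}

\begin{proof}
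Fix a unit vector $v_0$ in an irreducible subspace of $\cV^+$, and put $S_n=\log\|g_n(0)v_0\|$. By \eqref{F1} and \eqref{conformal},
\[
e^{S_j-S_i}\le\|g_{i,j}(0)|_{\cV^+}\|\le|t|^{-1/10}e^{S_j-S_i}
\]
for all $i\le j\le T$, outside an event of probability $CT|t|^{c'}$. On $\cV^-$, the same upper bound is automatic if $j-i\le L/(20b)$. For larger $j-i$, Lemma \ref{walk} shows that the norm on $\cV^-$ is at most $e^{S_j-S_i}$, except with probability $Ce^{-c'(j-i)}$. If $c$ is small enough, \eqref{reference} and \eqref{close} therefore hold up to time $T$, except with probability $|t|^{2c}$.

This gives the first inequality of (i) and, by \eqref{conformal}, the bound on $\sigma_r$. It also gives
\[
T\lambda(t)\le\E S_T+L+2bT|t|^{2c},
\]
and (iii) follows after decreasing the constant $c$.

Suppose $r<d$. The top exponent of $\wedge^{r+1}B(0)$ is smaller than $(r+1)\lambda(0)$. Cut the product into blocks of a large fixed length and use Hoeffding's inequality. We obtain $\delta>0$ such that, uniformly for small $t$,
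\[
\|\wedge^{r+1}g_n(t)\|\le e^{n((r+1)\lambda(0)-\delta)}
\]
except with probability $Ce^{-c'n}$. We have $\sigma_{r+1}/\sigma_r\le\|\wedge^{r+1}g_{i,j}\|/\sigma_r^{r+1}$ and $\sigma_r\ge\frac12e^{S_j-S_i}$. So \eqref{F2} completes the proof of (i).

For (ii), we first change the lattice. By Burnside's theorem, the $\cO$-algebra generated by $\cT$ contains $t^{K}M_d(\cO)$ for some $K$. Consider the $\cT$-invariant lattices $\Lambda\supset\cO^d$ in $\cO[1/t]^d$ such that every composition factor of $\Lambda/\cO^d$ has top exponent less than $\lambda(0)$. Such a lattice cannot contain $t^{-1}\cO^d$, so it lies in $t^{-K}\cO^d$. There is therefore a maximal one, $\Lambda$.

Every nonzero invariant subspace of $\Lambda/t\Lambda\cong t^{-1}\Lambda/\Lambda$ has top exponent at least $\lambda(0)$, since otherwise we could enlarge $\Lambda$. In a basis of $\Lambda$, our family becomes a family $\tilde B$; it is bounded by the maximum principle. By Furstenberg and Kifer \cite{FK}, the drift of every stationary measure of $\tilde B(0)$ is the top exponent of an invariant subspace. Taking limits of Ces\`aro averages, we deduce that
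\[
\liminf_n\ \min_{\|v\|=1}\frac1n\E\log\|\tilde g_n(0)v\|\ge\lambda(0).
\]
Apply Azuma's inequality to blocks of a large fixed length, and return to the original basis. There is $K'$ such that, for each $\delta>0$ and uniformly in small $t$ and unit $v$,
\begin{equation}\label{ribet}
\P\big(\|g_n(t)v\|\le|t|^{K'}e^{n(\lambda(0)-\delta)}\big)\le Ce^{-c'n}.
\end{equation}

Let $v_n=g_n(t)v$, and let $v_n^+$ be its component in $\cV^+$. We claim that, for a suitable $K''$, there is a time $n\le K''L$ with $\|v_n^+\|\ge|t|^{1/10}\|v_n\|$, except with probability $|t|^{c'}$. This is clear if $\cV^-=0$. Otherwise choose $n_0$ and $\delta>0$ with
\[
\E\log\big(2\|g_{n_0}(0)|_{\cV^-}\|\big)\le n_0(\lambda(0)-3\delta).
\]
As long as the claimed inequality fails, we have $\|v_{n+n_0}\|\le2\|g_{n,n+n_0}(0)|_{\cV^-}\|\,\|v_n\|$. By Hoeffding's inequality, failure up to time $n$ implies $\|v_n\|\le Ce^{n(\lambda(0)-2\delta)}$, except with probability $Ce^{-c'n}$. For $n=\lfloor K''L\rfloor$ with $K''$ large, this contradicts \eqref{ribet}. The claim follows.

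Start afresh at the first such time $n$, and let $g(t)$ be the product of the remaining factors, up to time $\lceil L^2\rceil$. By \eqref{F1} and \eqref{conformal}, $\|g(0)v_n\|\ge|t|^{1/5}\|g(0)\|\|v_n\|$ except with probability $|t|^{c'}$. By \eqref{close}, $\|g(t)v_n\|\ge|t|^{1/4}\|g(t)\|\|v_n\|$. The first $n$ factors cost at most $e^{2bK''L}$. This proves (ii).
\end{proof}

\subsection{Escape from small sets of subspaces}

We use the asymptotic conventions, with $|t_j|\le e^{-j}$. An $r\times r$ matrix $a$ is \emph{almost conformal} if $1-\sigma_r(a)/\sigma_1(a)$ is rare. It then acts on the Grassmannian $\mathrm{Gr}_k(\C^r)$ with Lipschitz constant and Jacobian equal to $1$ up to a rare error. Fix $0<k<r$.

\begin{lem}\label{growth}
Let $\mathcal G\subset\mathrm{GL}_r(\F)$ be generated by sequences of almost conformal matrices of norm one. Suppose that $\mathcal G$ is irreducible and that its image in $\mathrm{PGL}_r(\F)$ has connected Zariski closure. Let $W\in\mathrm{Gr}_k(\C^r)$, and let $M$ be a short integer. Then there are $M$ words $w$ of short length, in finitely many of the generators and their inverses, such that the subspaces $wW$ are at mutual distance at least $|t|^K$, for some $K$.
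\end{lem}

\begin{proof}
The representation $\wedge^k\F^r$ is completely reducible. The derived group of the Zariski closure of $\mathcal G$ is irreducible on $\F^r$, so it does not fix the Pl\"ucker vector $p$ of $W$. Hence $p$ has a nonzero image in an irreducible quotient $Y$ of dimension $e\ge2$.

Represent the kernel of this quotient by a sequence of subspaces. Let $Q$ be the orthogonal projection onto their orthogonal complements, which we identify with $\C^e$. Each generator $a$ satisfies $Q\wedge^ka=\hat aQ$ up to a negligible error, where the singular values of $\hat a$ are $1$ up to a rare error. The same is true of words of short length in finitely many generators. Since $\|Qp\|$ is not negligible, it suffices to separate the images of the line through $x=Qp/\|Qp\|$. We now work in $Y$ and omit the hats.

Put $\eps_0=1/(100e)$. Limits along the ultrafilter define a homomorphism from $\mathcal G$ to the compact group $\mathrm U(e)$. So the elements within $\eps_0$ of $I$ generate a subgroup of finite index. By connectedness, this subgroup is irreducible on $Y$. We can therefore choose finitely many such elements $a_i$ which commute simultaneously only with scalars.

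Also, an endomorphism of $Y$ having every $wx$, $w\in\mathcal G$, as an eigenvector is scalar. Indeed, the closure of the projective orbit is irreducible, so it lies in one eigenspace, and it spans $Y$. These conditions are linear, so finitely many words $w_i$ suffice. Thus there is $K$ such that, for all matrices $X$,
\begin{equation}\label{schur}
\begin{aligned}
\max_i\|Xa_i-a_iX\|&\ge|t|^K\dist(X,\C I),\\
\max_i\|Xw_ix\wedge w_ix\|&\ge|t|^K\dist(X,\C I).
\end{aligned}
\end{equation}

Let $z_0$ be the commutator of two of the $a_i$ which do not commute over $\F$. Define $z_{n+1}=z_na_iz_n^{-1}a_i^{-1}$, with $i$ chosen to maximize $\|z_na_i-a_iz_n\|$. Each $z_n$ has determinant one and lies within $\eps_0$ of $I$, so $\dist(z_n,\C I)\ge c\|z_n-I\|$. As long as the length of $z_n$ is short, we obtain
\[
c|t|^K\|z_n-I\|\le\|z_{n+1}-I\|\le\tfrac12\|z_n-I\|.
\]
Stop at the first $z=z_n$ with $\|z-I\|\le1/(100M)$. This takes at most $1+\log_2M$ steps, so $z$ has length at most $CM$. By the lower bound, $\|z-I\|$ is not negligible.

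By \eqref{schur}, there is a unit vector $x'$, proportional to some $w_ix$, whose line is moved by $z$ by a non-negligible amount. Divide $z$ by a scalar so that $zx'=x'+u$ with $u\perp x'$. Now $\|z-I\|\le3/(100M)$. For $1\le l<M$ we have $z^lx'=x'+\sum_{i<l}z^iu$, and the sum is within $l\|u\|/10$ of $lu$. The powers $z^l$ are within $1/10$ of $I$. So the lines through $z^lx'$, $0\le l<M$, are at mutual distance at least $c\|u\|$.
\end{proof}

Let $h$ be a product of $l$ independent copies of $B(t)$, where $l\ge1$ is independent of them and has probability $2^{-l}$. Let $\cU$ be the unitary representation of $\mathrm{GL}_r(\C)$ on $L^2(\mathrm{Gr}_k(\C^r))$ given by
\[
\cU(a^{-1})f(W)=f(aW)\,\mathrm{Jac}(a,W)^{1/2}.
\]
Fix constants $c_0,K_0>0$. Call $a$ \emph{good} if $\sigma_r(a)\ge(1-|t|^{c_0})\|a\|$ and $\|a\|\ge|t|^{K_0}$. Given an isometry $\iota:\C^r\to\C^d$, and a map $\pi:\C^d\to\C^r$ with singular values in $[1/2,1]$, put
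\[
\mathcal L_{\pi,\iota}f=\E_h\big[\mathbf 1_{\{\pi h\iota\text{ good}\}}\ \cU((\pi h\iota)^{-1})f\big].
\]

\begin{lem}\label{gap}
Let $M$ be short and $\theta$ negligible. There is a non-rare $\beta>0$ such that $\|\mathcal L_{\pi,\iota}f\|\le(1-\beta)\|f\|$ for all $\pi,\iota$ and all $f$ supported in a union of $M$ balls of radius $\theta$.
\end{lem}

\begin{proof}
Otherwise there are sequences $\pi,\iota,f$ with $\|f\|=1$ such that $\bar f=\mathcal L_{\pi,\iota}f$ has norm at least $1-|t|^c$. Put $a(h)=\pi h\iota$. The random vector whose mean is $\bar f$ has norm at most $1$, so its variance is at most $2|t|^c$. Use Markov's inequality and the Borel--Cantelli lemma, with the law of $h\in\cT$ fixed and $j$ varying. For almost every $h$, the sequence $a(h)$ is good and
\[
\|\cU(a(h)^{-1})f-\bar f\|\le|t|^{c/4}.
\]

The set $\cT'$ of such $h$ in $\mathbf H^\circ$ is Zariski dense in $\mathbf H^\circ$. Fix $h_0\in\cT'$, and consider the matrices $a(h)a(h_0)^{-1}\in\mathrm{GL}_r(\F)$ for $h\in\cT'$. Their Zariski closure is irreducible and contains $I$, so they generate a group with connected closure. They span $M_r(\F)$, because $\mathbf H^\circ$ spans $M_d(\F)$. After rescaling, they satisfy the hypotheses of Lemma \ref{growth}. Each of them moves $f$ by a rare amount. So does every word $w$ of short length in finitely many of them.

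One of the $M$ balls, with centre $W$, carries at least $1/M$ of $\|f\|^2$. For each such word $w$, the ball of radius $2\theta$ around $wW$ therefore carries at least $1/(2M)$. Lemma \ref{growth} gives $3M$ words for which these balls are disjoint. This contradicts $\|f\|=1$.
\end{proof}

\subsection{Proof of Proposition \ref{hard}}

Suppose that the statement fails. Then there is a sequence $|t_j|\le e^{-j}$, with stationary measures $\nu$ which give non-rare mass to a negligible neighbourhood of a hyperplane $\ker\ell$, $\|\ell\|=1$. We will find a walk on subspaces which stays in small sets for too long.

\smallskip
\emph{Step 1: subspaces of large mass.} Let $s$ be a product of $\lceil L^2\rceil$ independent copies of $B(t)$, and let $\hat s=s/\|s\|$. Let $\iota_s:\C^r\to\C^d$ be an isometry onto the span of the first $r$ left singular vectors of $s$, and let $\pi_s=\iota_s^*\hat s$. By Lemma \ref{poly}(i), outside an event of rare probability,
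\begin{equation}\label{sep}
\hat s=\iota_s\pi_s+O(e^{-cL^2}),\qquad1-|t|^c\le\sigma_r(\pi_s)\le\sigma_1(\pi_s)=1.
\end{equation}
For $W\subset\C^r$ put
\[
\nu_s(W,\delta)=\nu\{x:\dist(\pi_sx,W)\le\delta\|x\|\}.
\]
Let $k$ be least such that, for some negligible $\delta$ and some non-rare $\eta$,
\begin{equation}\label{heavy}
\P\Big(\sup_{\dim W=k}\nu_s(W,\delta)>\eta\Big)>\eta.
\end{equation}

By Lemma \ref{poly}(ii) for covectors, $\|\ell\iota_s\|\ge|t|^K$ outside an event of rare probability. Stationarity then shows that \eqref{heavy} holds in dimension $r-1$, with $W=\ker(\ell\iota_s)$. By Lemma \ref{poly}(ii) for vectors and Fubini's theorem, it does not hold in dimension $0$. Thus $0<k<r$; if $r=1$ we already have a contradiction.

There is a constant $K_1$ such that
\begin{equation}\label{light}
\sup_{\dim W''=k-1}\nu_s(W'',|t|^{K_1})\le|t|^{1/K_1}
\end{equation}
with probability at least $1-|t|^{1/K_1}$. Otherwise we could let $K_1$ tend to infinity slowly with $j$, and contradict the minimality of $k$. Call $s$ \emph{regular} if \eqref{sep} and \eqref{light} hold. Put
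\[
\delta'=|t|^{-4}(\delta+e^{-L^{3/2}}),\qquad\theta=3\delta'|t|^{-K_1},\qquad M=\lceil4/\eta\rceil.
\]
Then $\delta'$ and $\theta$ are negligible, and $M$ is short.

For regular $s$, the set
\[
\mathcal H_s=\{W\in\mathrm{Gr}_k(\C^r):\nu_s(W,\delta')\ge\eta/2\}
\]
is covered by $M$ balls of radius $\theta$. Indeed, suppose it contained $M$ subspaces at mutual distance at least $\theta$. By \eqref{inter} and \eqref{light}, we would have $1\ge M\eta/2-M^2|t|^{1/K_1}$, which is false.

\smallskip
\emph{Step 2: a walk which stays in these sets.} Let $n$ be a short integer. Take independent copies $s_0,h_1,s_1,\dots,h_n,s_n$ of $s$ and $h$. Write $\pi_i,\iota_i$ for $\pi_{s_i},\iota_{s_i}$, and put
\[
P_i=h_1\hat s_1h_2\cdots\hat s_{i-1}h_i,\qquad a_i=\pi_{i-1}h_i\iota_i,\qquad\tilde a_i=\pi_0P_i\iota_i.
\]
Choose $W_0\in\mathrm{Gr}_k(\C^r)$ measurably in terms of $s_0$, with $\nu_{s_0}(W_0,\delta)>\eta$ whenever possible. Put $\varphi_0=\nu_{s_0}(W_0,\delta)$ and
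\[
\varphi_i=\nu\{x:\dist(\pi_0P_i\hat s_ix,W_0)\le\delta\|P_i\hat s_ix\|\}.
\]
By stationarity, $(\varphi_i)$ is a martingale with values in $[0,1]$. Optional stopping and \eqref{heavy} give
\begin{equation}\label{stay}
\P(\varphi_i\ge\eta/2\text{ for all }0\le i\le n)\ge\eta^2/2.
\end{equation}

Outside an event of rare probability, all the $s_i$ are regular, all the $h_i$ have length at most $L$, and Lemma \ref{poly}(i) applies to the whole word $s_0h_1\cdots h_ns_n$. We work on this event. We have
\[
\hat s_0P_i\hat s_i=\iota_0\tilde a_i\pi_i+O(e^{-cL^2}\|P_i\|),
\]
and the left side has norm at least $|t|^2\|P_i\|$. So $\tilde a_i$ is almost conformal and $\|\tilde a_i\|\ge|t|^3\|P_i\|$, uniformly in $i$. In the same way, $a_i$ is almost conformal and $\|a_i\|\ge|t|^3\|h_i\|\ge|t|^{3+b}$. Thus all the $a_i$ are good, for constants $c_0,K_0$ which depend only on the family.

By \eqref{sep},
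\[
\tilde a_i=\tilde a_{i-1}a_i+O(e^{-cL^2}\|P_{i-1}\|\|h_i\|)=\tilde a_{i-1}a_i\big(I+O(|t|^{-C}e^{-cL^2})\big).
\]
A product of at most $n$ good matrices has condition number at most $2$. So these errors only add up, and
\[
\tilde a_i=a_1\cdots a_i\big(I+O(e^{-L^{3/2}})\big).
\]
Put $W_i=(a_1\cdots a_i)^{-1}W_0$. Since $\pi_0P_i\hat s_i=\tilde a_i\pi_i+O(e^{-cL^2}\|P_i\|)$, every $x$ counted in $\varphi_i$ satisfies $\dist(\pi_ix,W_i)\le\delta'\|x\|$.

Let $\mathcal E$ be the event that all the $s_i$ are regular, all the $a_i$ are good, and $W_i\in\mathcal H_{s_i}$ for all $i\le n$. By \eqref{stay}, we have shown that
\begin{equation}\label{lowerE}
\P(\mathcal E)\ge\eta^2/4\quad\text{for every short }n.
\end{equation}

\smallskip
\emph{Step 3: the walk must escape.} Let $\beta$ be given by Lemma \ref{gap} for $M$ balls of radius $3\theta$. Take $n=\lceil L/\beta\rceil$, which is short. Condition on regular $s_0,\dots,s_n$. Cover $\mathcal H_{s_i}$ by $M$ balls of radius $\theta$, and let $Z_i$ be the union of the concentric balls of radius $3\theta$. Let $Z_0'$ be the ball of radius $\theta$ around $W_0$, and define
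\[
f_0=\mathbf 1_{Z_0'},\qquad f_i=\mathbf 1_{Z_i}\,\mathcal L_{\pi_{i-1},\iota_i}f_{i-1}.
\]
On $\mathcal E$, each map $(a_1\cdots a_i)^{-1}$ sends $Z_0'$ into $Z_i$, with Jacobian between $1/2$ and $2$. Therefore
\[
\tfrac12\vol(Z_0')\,\P(\mathcal E\mid s_0,\dots,s_n)\le\int f_n\le\vol(Z_n)^{1/2}(1-\beta)^n\vol(Z_0')^{1/2}.
\]
Since $\vol(Z_n)\le CM\vol(Z_0')$, we obtain $\P(\mathcal E)\le C\sqrt M\,|t|$. This is rare, which contradicts \eqref{lowerE}. The statement for covectors follows by using the adjoint family. \qed

\section{H\"older continuity of the IDS}\label{sids}

\begin{thm}\label{main}
Let $H(\omega)$ be given by \eqref{model}, with any $N\ge1$ and any bounded i.i.d.\ potential.
\begin{enumerate}[\rm(i)]
\item For each compact interval $I$ there is $C$ such that
\[
|\cN(E)-\cN(E')|\le\frac C{\log^2(1/|E-E'|)}
\]
for $E,E'\in I$ with $0<|E-E'|\le1/2$.
\item For each $E_0\in\cD$ there are $c,C>0$ such that, for small $\eps>0$,
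\[
\frac c{\log^2(1/\eps)}\le\cN(E_0+\eps)-\cN(E_0-\eps)\le\frac C{\log^2(1/\eps)}.
\]
\item The set $\cD$ has no accumulation point in $\R$.
\item The IDS is H\"older continuous on a compact interval $I$ if $I\cap\cD=\emptyset$. It is not H\"older continuous on any neighbourhood of a point of $\cD$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $E_0\in\R$ and take the families of Lemma \ref{reduction}. Let $E\ne E_0$ be real and close to $E_0$. Put $\rho=|E-E_0|$ and write $E=E_0+t^m$. If $|z-E|\le\rho^2$, then $z=E_0+t'^m$ with $|t'-t|\le\min(|t|/2,|z-E|^{1/2})$. Proposition \ref{logprop} gives
\begin{align}
\Gamma(z)-\Gamma(E_0)&\le\frac C{\log(1/|z-E_0|)}&&\text{for }z\text{ near }E_0,\label{e1}\\
\Gamma(z)-\Gamma(E)&\le\frac C{\log(1/\rho)}|z-E|^{c/\log(1/\rho)}&&\text{for }|z-E|\le\rho^2.\label{e2}
\end{align}

(i) By \eqref{upper} and \eqref{e1}, $\n(E_0,\eps)\le C/\log^2(1/\eps)$. Since $xe^{-cx}$ is bounded for $x>0$, the right side of \eqref{e2} is at most $C/\log(1/|z-E|)$. So \eqref{upper} gives $\n(E,\eps)\le C/\log^2(1/\eps)$ for $\eps\le\rho^4$, with $C$ independent of $E$. For $\eps>\rho^4$ we use $\n(E,\eps)\le\n(E_0,2\eps^{1/4})$. The bound is thus uniform near $E_0$, and (i) follows by compactness.

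(ii) The upper bound follows from (i). Let $E_0\in\cD$. The function $z\mapsto\E\log\|\wedge^Ng_{\tau_k}(z)\|$ is subharmonic, where $\tau_k$ is defined at the energy $E_0$. Average it on the circle $|z-E_0|=\eps$. Lemmas \ref{complex} and \ref{dyson}, together with \eqref{jensen}, give
\[
c\sqrt k\le k\,\E\tau_1\,J(E_0,\eps)+C\log(1/\eps).
\]
Taking for $k$ a large multiple of $\log^2(1/\eps)$, we obtain $J(E_0,\eps)\ge c'/\log(1/\eps)$. On the other hand, (i) gives for each $R>1$
\[
J(E_0,\eps)\le J(E_0,\eps^R)+R\log(1/\eps)\,\n(E_0,\eps)\le\frac C{R\log(1/\eps)}+R\log(1/\eps)\,\n(E_0,\eps).
\]
Choose $R>2C/c'$ to obtain the lower bound.

(iii) For each $E\ne E_0$ close to $E_0$, \eqref{e2} and \eqref{upper} bound $\n(E,\eps)$ by a positive power of $\eps$ as $\eps\to0$. By (ii), $E\notin\cD$.

(iv) The second assertion follows from (ii). For the first, let $E_0\notin\cD$. By (i), the part of the integral \eqref{thouless} over $|E'-z|<\eps$ is $O(1/\log(1/\eps))$, locally uniformly in $z$. So $\Gamma$ is continuous. By Proposition \ref{logprop}, a family with $\lambda(0)<\Gamma(E_0)$ cannot then realize the maximum in Lemma \ref{reduction} for small $t$. We discard these families.

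Section \ref{sst} applies to the others. Lemma \ref{poly}(iii) gives
\[
\Gamma(z)-\Gamma(E_0)\le|z-E_0|^c,
\]
and so $\n(E_0,\eps)\le\eps^{c}$ for small $\eps$, with a smaller $c$. By Proposition \ref{hard}, we may apply Lemma \ref{distortion} with $y=KL$ and $\eta=|t|^c$. This gives an exponent $\alpha>0$, independent of $t$, with $\E\Delta(v)^\alpha\le|t|^{-K}$. Lemma \ref{perturb} with $\tau=1$ gives
\[
\lambda(t')\le\lambda(t)+|t|^{-K}|t'-t|^\alpha.
\]
Hence $\Gamma(z)-\Gamma(E)\le\rho^{-K}|z-E|^{\alpha/2}$ for $|z-E|\le\rho^2$.

By \eqref{upper}, there is $K_2\geq1$ such that $\n(E,\eps)\le\eps^{\alpha/8}$ whenever $\eps\le\rho^{K_2}$. For $\eps>\rho^{K_2}$ we have
\[
\n(E,\eps)\le\n(E_0,2\eps^{1/K_2})\le C\eps^{c/K_2}.
\]
So $\cN$ is H\"older continuous on a neighbourhood of $E_0$. Compactness finishes the proof.
\end{proof}

\section{Anderson models on one and two strings}\label{sex}

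Let $T(x)=\exp\left(\begin{smallmatrix}0&1\\-x&0\end{smallmatrix}\right)$ be the transfer matrix of $-u''=xu$ over a unit interval. Its trace is $2\cos\sqrt x$.

\subsection{A model with a Dyson energy}

Take $N=1$ and $V_\omega^{(n)}=2\pi^2\omega_n\chi_{[0,1]}$, where the $\omega_n\in\{0,1\}$ are nondegenerate i.i.d.\ Bernoulli variables. Critical energies of continuum Bernoulli models were studied in \cite{DSS2}.

At $E_0=9\pi^2/4$, the transfer matrices $T(9\pi^2/4)$ and $T(\pi^2/4)$ are antidiagonal. A product of two consecutive ones is diagonal. The logarithms of the moduli of its diagonal entries have symmetric laws, so $q(E_0)=0$. The product of the two different matrices has an eigenvalue of modulus $3$, so $q^*(E_0)=1$. Hence $E_0\in\cD$. Taking direct sums, we see that the modulus in Theorem \ref{main}(i) is optimal for every $N$.

\subsection{Two coupled strings}

\begin{thm}
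The operator $H_{AB}(\omega)$ of \eqref{hab} has no Dyson energy. Its IDS is H\"older continuous on every compact interval of $\R$.
\end{thm}

\begin{proof}
Fix $E\in\R$. We first show that no subgroup of finite index of $G_{\mu_E}$ preserves a nonzero isotropic subspace of $\R^4$.

The channels $(1,\pm1)/\sqrt2$ split $\R^4$ into two symplectic planes $P_\pm$. The choices $\omega_1=\omega_2=a\in\{0,1\}$ give the matrices $T(E-a-1)\oplus T(E-a+1)$. On $P_\pm$ they act through $T(x)$ and $T(x-1)$, where $x=E\mp1$.

Suppose that neither $T(x)$ nor $T(x-1)$ is $\pm I$. Their fixed slopes are $\pm i\sqrt x$ and $\pm i\sqrt{x-1}$, so they have no common fixed point in $\P^1(\C)$. They cannot both be traceless. A traceless $T(x')$ has $x'\ge\pi^2/4$, and it exchanges the fixed points of $T(x'')$ only if $x''=-x'$; this is incompatible with $|x'-x''|=1$. So there is no invariant set of one or two points. Since finite subgroups of $\mathrm{SL}_2(\R)$ are cyclic, the two matrices generate a Zariski dense subgroup of $\mathrm{SL}_2$.

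Suppose instead that one of them is $\pm I$. Then the other is conjugate to a rotation by $\sqrt{\pi^2n^2\pm1}$ for some $n\ge1$. This angle is an irrational multiple of $\pi$. This case occurs on at most one of the two planes.

In both cases, subgroups of finite index act irreducibly on the real plane. An invariant isotropic subspace would therefore be the graph of an intertwining isomorphism $\phi:P_+\to P_-$. Both actions would be Zariski dense, and the identity component of the Zariski closure of the group generated by our two matrices would be $\{g\oplus\phi g\phi^{-1}\}$. The two matrices normalize this component, so
\[
T(E-a+1)=\pm\phi\,T(E-a-1)\,\phi^{-1}\qquad(a=0,1).
\]
Taking traces gives $\cos2\sqrt{x-1}=\cos2\sqrt{x+1}$ for both $x=E$ and $x=E-1$. The function $\cos2\sqrt x$ is strictly decreasing on $(-\infty,\pi^2/4]$. So this equation forces $x>1$, and then $\sqrt{x-1}+\sqrt{x+1}\in\pi\Z$. But the values of this sum at $E$ and at $E-1$ differ by a number in $(0,2]$. This is a contradiction.

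It follows that every invariant subspace is symplectic, so the representation is completely reducible. The group $G$ of Section \ref{fixed} is thus the Zariski closure of $G_{\mu_E}$. The space $\mathfrak a$ contains no nonzero central element, since its eigenspace for a nonzero eigenvalue would be invariant under $G^\circ$ and isotropic. So the roots span $\mathfrak a^*$.

Recall that $\xi$ lies in the interior of $\mathfrak a^+$. If $\dim\mathfrak a\le1$, no nonzero weight can vanish at $\xi$. If $\dim\mathfrak a=2$, the roots of $\mathfrak g$ form a closed symmetric subsystem of rank two in the root system of $\mathfrak{sp}_2(\R)$. Such a subsystem contains the long roots $2\chi_i$, so again $\chi_i(\xi)\ne0$ for all $i$. By Lemma \ref{dyson}, $E\notin\cD$. Theorem \ref{main}(iv) gives the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEV} A. Avila, A. Eskin, M. Viana, \emph{Continuity of the Lyapunov exponents of random matrix products}, arXiv:2305.06009.
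\bibitem{BLS} J. Baker, M. Loss, G. Stolz, \emph{Low energy properties of the random displacement model}, J. Funct. Anal. 256 (2009).
\bibitem{Ba} P. G. Barrientos, \emph{Pointwise H\"older continuity of Lyapunov exponents of random matrix products}, arXiv:2610.12698.
\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem{BL} P. Bougerol, J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.
\bibitem{B08} H. Boumaza, \emph{H\"older continuity of the IDS for matrix-valued Anderson models}, arXiv:0711.3889.
\bibitem{B09} H. Boumaza, \emph{Localization for a matrix-valued Anderson model}, arXiv:0902.1628.
\bibitem{B13} H. Boumaza, \emph{Localization for an Anderson-Bernoulli model with generic interaction potential}, arXiv:1006.2286.
\bibitem{B23} H. Boumaza, \emph{Localization for random quasi-one-dimensional models}, arXiv:2305.05224.
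\bibitem{CS} W. Craig, B. Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. 50 (1983).
\bibitem{DSS} D. Damanik, R. Sims, G. Stolz, \emph{Localization for one-dimensional, continuum, Bernoulli-Anderson models}, Duke Math. J. 114 (2002).
\bibitem{DSS2} D. Damanik, R. Sims, G. Stolz, \emph{Lyapunov exponents in continuum Bernoulli-Anderson models}, arXiv:math-ph/0101011.
\bibitem{DK} P. Duarte, S. Klein, \emph{Large deviations for products of random two dimensional matrices}, Comm. Math. Phys. 375 (2020).
\bibitem{DKS} P. Duarte, S. Klein, M. Santos, \emph{A random cocycle with non H\"older Lyapunov exponent}, arXiv:1811.02647.
\bibitem{Dy} F. J. Dyson, \emph{The dynamics of a disordered linear chain}, Phys. Rev. 92 (1953).
\bibitem{FK} H. Furstenberg, Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).
\bibitem{KLS} A. Klein, J. Lacroix, A. Speis, \emph{Localization for the Anderson model on a strip with singular potentials}, J. Funct. Anal. 94 (1990).
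\bibitem{KS} S. Kotani, B. Simon, \emph{Stochastic Schr\"odinger operators and Jacobi matrices on the strip}, Comm. Math. Phys. 119 (1988).
\bibitem{KV} M. Kotowski, B. Vir\'ag, \emph{Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups}, Comm. Math. Phys. 352 (2017).
\bibitem{LP} \'E. Le Page, \emph{R\'egularit\'e du plus grand exposant caract\'eristique des produits de matrices al\'eatoires ind\'ependantes et applications}, Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989).
\bibitem{LV} Y. Liu, M. Viana, \emph{Regularity of Lyapunov exponents at one-point Lyapunov spectra: the semisimple case}, arXiv:2605.16718.
\bibitem{Mo} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).
\bibitem{Ri} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$}, Invent. Math. 34 (1976).
\bibitem{TV} E. H. Y. Tall, M. Viana, \emph{Moduli of continuity for the Lyapunov exponents of random $\mathrm{GL}(2)$-cocycles}, Trans. Amer. Math. Soc. 373 (2020).
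\end{thebibliography}
\end{document}
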